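\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{question}[equation]{Question}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ot}{\otimes}
\newcommand{\res}{{\rm res}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1: #2}\par\smallskip\noindent{\it Proof of Claim #1.}}

\begin{document}

\title[Cohomology of skew group algebras]{Skew group algebras with and without\\ finitely generated cohomology}
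\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a condition under which a skew group algebra $A\# kG$ in characteristic $p$ has Noetherian cohomology. It is necessary when $G$ is a $p$-group, and in two general situations it can be checked without constructing any permanent cycles. We also show that finite generation is not inherited unconditionally: every finite group $G$ of order divisible by $p$ acts on a finite dimensional algebra $A$, satisfying (Fg) and having commutative finitely generated cohomology, such that the cohomology of $A\# kG$ is neither Noetherian nor finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Support varieties for a finite dimensional algebra work well when its cohomology is finitely generated. This is so for group algebras (Evens \cite{Evens}), for cocommutative Hopf algebras (Friedlander and Suslin \cite{FS}), and for their Drinfeld doubles (Negron \cite{Negron}). A conjecture of Etingof and Ostrik \cite{EO} predicts it for all finite dimensional Hopf algebras. Inductive approaches to the conjecture lead to a basic question. If a finite group $G$ acts on an augmented algebra $A$ with finitely generated cohomology, does the skew group algebra $A\# kG$ have finitely generated cohomology?

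When $|G|$ is invertible in the field $k$, this is a question of invariant theory, with a positive answer in the cases of interest (see \cite{AAPW}, and \cite{Bergh,Sandoy} for the condition (Fg) on Hochschild cohomology). In the modular case, Nguyen and Witherspoon \cite[Theorem 3.1]{NW} proved that $\coh^*(A\# kG,k)$ is Noetherian provided that $\coh^*(A,k)$ is free of finite rank over a polynomial algebra of permanent cycles, with a basis spanning a $kG$-submodule. Nguyen, Wang, and Witherspoon \cite{NWW21} obtained results on smash products assuming that the relevant spectral sequence stops. Andruskiewitsch et al.\ \cite{AJ}, extending Negron's method, assume instead an equivariant deformation of $A$ of finite global dimension. Each of these hypotheses asks for more than the action of $G$ on the cohomology of $A$.

In this article we first strengthen the theorem of \cite{NW} (Theorem~\ref{main}). The assumptions of polynomiality, freeness, and a stable basis are removed, leaving a condition that is necessary when $G$ is a $p$-group. More substantially, two kinds of classes may be used in place of permanent cycles: those coming from $G$-invariant elements of $\HH^2(A)$, and central classes parallel to a vanishing line. We also show that if $\coh^*(A,k)$ is finite over a finitely generated central subalgebra, then the conclusion always holds for some finite cover of $G$ (Theorem~\ref{cover}). Applications to Hopf algebras are in Section~\ref{sec:hopf}.

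We then answer the basic question in the negative (Theorem~\ref{counter}). There is a counterexample for every field of characteristic $p$ and every finite group of order divisible by $p$. The same examples show that (Fg) does not pass to modular skew group algebras. They are not Hopf algebras. For Hopf algebras the question, a case of one posed in \cite{AN} and \cite[Question 1.1]{AJ}, remains open in general.

\section{Definitions and notation}\label{defns}

We fix a field $k$ of characteristic $p>0$ and write $\ot=\ot_k$. Let $A$ be a finite dimensional algebra with augmentation $\varepsilon$, and let $G$ be a finite group acting on $A$ by automorphisms that preserve $\varepsilon$. The skew group algebra $\Lambda=A\# kG$ has product $(ag)(bh)=a({}^gb)gh$ and augmentation $ag\mapsto\varepsilon(a)$. Modules over $A$ and $\Lambda$ are finite dimensional left modules.

The product in $\coh^*(A,k)=\Ext^*_A(k,k)$ is composition, so $\Ext^*_A(M,k)$ is a left module over it. \emph{Noetherian} means left Noetherian. Let
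\[
T=\ima\bigl(\res:\coh^*(\Lambda,k)\to\coh^*(A,k)\bigr),
\]
and let $T_0$ be the intersection of $T$ with the center of $\coh^*(A,k)$. For a $\Lambda$-module $M$ there is a Lyndon--Hochschild--Serre spectral sequence
\begin{equation}\label{LHS}
E_2^{i,j}(M)=\coh^i(G,\Ext^j_A(M,k))\Longrightarrow\Ext^{i+j}_\Lambda(M,k).
\end{equation}
The sequence $E_r(k)$ is multiplicative, $E_r(M)$ is a module over it, and $T=E_\infty^{0,*}(k)$.

The augmentation induces a $G$-equivariant algebra map $\varepsilon_*:\HH^*(A)\to\coh^*(A,k)$, whose image is graded central \cite{SS}. Let $J$ be the radical of $A$. The algebra $A$ satisfies (Fg) if $\Ext^*_A(A/J,A/J)$ is a finite module over a finitely generated graded subalgebra of $\HH^{\ev}(A)$; see \cite{EHSST}. In that case $\coh^*(A,k)$ is Noetherian.

Suppose $A$ is graded by the additive group of real numbers, compatibly with $\varepsilon$, and $G$ preserves degrees. Write $\coh^{n,j}(A,k)$ for the classes represented by cochains supported on the degree $j$ part of $A^{\ot n}$. We call a central class $\xi\in\coh^n(A,k)$ of even degree \emph{extremal} if there are such a grading and a constant $c$ for which
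\[
\xi\in\coh^{n,n}(A,k)\qquad\text{and}\qquad\coh^{m,j}(A,k)=0\ \text{ whenever } j>m+c .
\]

\section{Finite generation of cohomology}

Our positive result is the following.

\begin{thm}\label{main}
Let $\xi_1,\dots,\xi_m\in\coh^*(A,k)$, where $m\geq0$. Assume that each $\xi_i$ is extremal or lies in $\varepsilon_*(\HH^2(A)^G)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\coh^*(A,k)$ is a Noetherian module over its subalgebra $T[\xi_1,\dots,\xi_m]$;
\item[(ii)] $\Ext^*_\Lambda(V,k)$ is a Noetherian $\coh^*(\Lambda,k)$-module for every finite dimensional $kG$-module $V$.
\end{enumerate}
They imply that $\coh^*(\Lambda,k)$ is Noetherian, and are equivalent to this if $G$ is a $p$-group. They also imply that $\Ext^*_\Lambda(M,k)$ is Noetherian for each $\Lambda$-module $M$ such that $\Ext_A^*(M,k)$ is finitely generated over $\coh^*(A,k)$.
\end{thm}

\begin{remarks}
(a) The case $m=0$ contains \cite[Theorem 3.1]{NW}. Its proof is a variant of arguments in \cite{Evens} and \cite[Lemma 1.6]{FS}. The main new point is that the $\xi_i$ need not lie in $T$.

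(b) Extremal classes need not be $G$-invariant, and different $\xi_i$ may be extremal for different gradings. The use of $p$th powers in Claim~2 is as in \cite{NWW21}; combining it with a vanishing line is an idea from stable homotopy theory \cite{HS}.
\end{remarks}

\begin{proof}
We begin with the case $m=0$.

\claim{1}{If $\coh^*(A,k)$ and $W=\Ext^*_A(M,k)$ are Noetherian over $T$, then $\Ext^*_\Lambda(M,k)$ is Noetherian over $\coh^*(\Lambda,k)$.}
The ring $T$ is Noetherian, being a submodule of $\coh^*(A,k)$. Let $P$ be a Sylow $p$-subgroup of $G$. By \cite{Evens}, the commutative algebra $S=\coh^{\ev}(G,k)$ is finitely generated and $\coh^*(P,k)$ is a finite $S$-module. Thus $R=S\ot T$ is a Noetherian ring. It acts on $E_2(M)$ through permanent cycles of $E_2(k)$.

The group $G$ acts $T$-linearly on $W$. The powers of the augmentation ideal of $kP$ therefore give a finite filtration of $W$ by $T$-submodules, with $P$ acting trivially on each quotient $W'$. The $R$-module $\coh^*(P,W')\cong\coh^*(P,k)\ot W'$ is finitely generated. By the long exact sequences, so is $\coh^*(P,W)$, and hence so is its submodule $\coh^*(G,W)=E_2(M)$. The subquotient $E_\infty(M)$ is then Noetherian over $R$, and so over $E_\infty(k)$. The filtration of the abutment is finite in each degree, and the claim follows.

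\claim{2}{Each $\xi_i$ is integral over $T_0$.}
For classes in $\varepsilon_*(\HH^2(A)^G)$ this is Proposition~\ref{two}, proved in the next section. Let $\xi$ be extremal, with grading and constant $c$ as in Section~\ref{defns}. It is a root of $\prod_{g\in G}(Y-{}^g\xi)$. Each coefficient $z$ of this polynomial is central and $G$-invariant, and lies in $\coh^{n,n}(A,k)$ for some even $n$. It suffices to show that a power of $z$ lies in $T$.

The element $z$ is central of even degree in $E_2(k)$. Since the differentials are derivations, induction shows that $z^{p^s}$ survives to $E_{s+2}(k)$. The differentials also preserve internal degree. Thus $d_r(z^{N})$, when defined, lies in a subquotient of
\[
\coh^r\bigl(G,\coh^{nN-r+1,\,nN}(A,k)\bigr),
\]
which is zero for $r>c+1$. So $z^{p^s}\in T$ for large $s$, proving Claim~2.

\medskip
By Claim~2, $T[\xi_1,\dots,\xi_m]$ is generated as a $T$-module by finitely many central elements. For such a ring extension, a module is Noetherian over the larger ring if and only if it is Noetherian over the smaller one (Formanek and Jategaonkar \cite{FJ}). Hence (i) says that $\coh^*(A,k)$ is Noetherian over $T$. Claim~1 now gives (ii) and the last statement of the theorem.

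Conversely, $kG\cong\Lambda\ot_Ak$, so $\Ext^*_\Lambda(kG,k)\cong\coh^*(A,k)$, with $\coh^*(\Lambda,k)$ acting by restriction. Thus (ii) implies (i). Taking $V=k$ in (ii) shows that $\coh^*(\Lambda,k)$ is Noetherian. If $G$ is a $p$-group, all composition factors of any $V$ are trivial, so this one case implies (ii).
\end{proof}

Permanent cycles can always be obtained by enlarging the group.

\begin{thm}\label{cover}
Assume that $\coh^*(A,k)$ is a finite module over a subalgebra generated by finitely many central classes of even degree. Then there is a surjection of finite groups $\widetilde G\to G$, whose kernel is a $p$-group, such that $\coh^*(A\# k\widetilde G,k)$ is Noetherian.
\end{thm}

\begin{proof}
Call such a surjection a cover. Any class in $\coh^r(G,W)$, where $r\geq2$ and $W$ is a $kG$-module, inflates to zero on some cover. Indeed, connecting maps commute with inflation, so by dimension shifting we may take $r=2$. The values of a representing cocycle generate a finite $\mathbb F_pG$-submodule of $W$, and the corresponding group extension is a suitable cover.

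As in Claim~2, we may replace the given classes by finitely many invariant ones. Suppose one of them, $z$, survives to $E_r(k)$. Represent $d_r(z)$ by an element of $E_2^{r,*}(k)$ and pass to a cover that kills this element. By naturality of \eqref{LHS}, $z$ now survives to $E_{r+1}(k)$. Since $d_r(z)=0$ for $r>\deg z+1$, finitely many steps make all our classes permanent cycles. Apply Theorem~\ref{main}.
\end{proof}

\section{Invariant classes of degree two}

An invariant cohomology class need not have an invariant representative. In degree two, the obstruction can be expressed in terms of derivations of $A$, and this lets us move it to a Hopf algebra whose cohomology is known to be Noetherian. We then use transgression, following Wilkerson's strategy for cocommutative Hopf algebras \cite{Wilkerson}.

Let $\cO$ be a nonsymmetric $k$-linear operad with multiplication, for example the Hochschild cochains of an algebra. We regard $\bigoplus_{n\geq1}\cO(n)$ as a nonunital dg algebra. By Gerstenhaber and Voronov \cite{GV}, the brace operations make its bar construction $\mathrm B\cO$ a dg bialgebra, naturally in $\cO$. The next lemma is a form of Kudo's transgression theorem; compare the operations in \cite{Tourtchine}.

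\begin{lemma}\label{kudo}
Let $n\geq2$ be even. There are functions $\omega:\cO(n)\to\cO(pn)$, and $\sigma$ from $(n+1)$-cocycles to $(pn+1)$-cocycles, natural in $\cO$, such that
\[
\sigma(0)=0,\qquad d\omega(x)=\sigma(dx),\qquad\omega(x)=x^p\ \text{ if }dx=0.
\]
\end{lemma}

\begin{proof}
Let $\cF=k\langle u,v\rangle$ be the dg bialgebra with $u,v$ primitive of degrees $n-1,n$, and $du=v$. Give $u$ and $v$ weight one. Then $\cF$ is acyclic in positive weights, and so is its cobar construction $\Omega\cF$. Since $v^p$ is primitive, $[v^p]\in\Omega\cF$ is a cocycle of degree $pn+1$. Choose $w$ of weight $p$ and degree $pn$ with $dw=[v^p]$. For degree reasons,
\[
w=c\,[u]^p+(\text{terms involving }v),\qquad c\in k.
\]

We show that $c\neq0$. Pass to the quotient dg bialgebra $k[u]/(u^2)\ot k[v]$. The differential on its cobar construction is $d'+d''$, where $d'$ comes from the coproduct and $d''$ increases the number of $v$'s by one. The $d'$-cohomology is the tensor product of the polynomial ring on $[u]$ with $\coh^*(\Omega k[v])$. In weights less than $p$ the dual of $k[v]$ agrees with a polynomial ring, so in these weights $\coh^*(\Omega k[v])$ is spanned by $1$ and $[v]$. Hence the $d'$-cohomology of weight $p$ with between $1$ and $p-1$ letters $v$ is spanned by $[u]^{p-1}[v]$. In particular it is zero in degree $pn$.

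If $c=0$, we could therefore subtract coboundaries from the image of $w$, one step at a time, until every term had $p$ letters $v$. Such terms have degree greater than $pn$. This would force $[v^p]=0$, which is false.

Now $x\in\cO(n)$ determines a dg bialgebra map $\cF\to\mathrm B\cO$ with $u\mapsto[x]$, and by adjunction a dg algebra map from the augmentation ideal of $\Omega\cF$ to $\cO$. Similarly an $(n+1)$-cocycle $y$ determines a map from the augmentation ideal of $\Omega k[v]$. Normalize signs so that $[u]\mapsto x$, and so that for $y=dx$ the second map is the restriction of the first. Let $\omega(x)$ and $\sigma(y)$ be the images of $c^{-1}w$ and $c^{-1}[v^p]$. If $dx=0$, every term involving $v$ maps to zero, and the three properties follow.
\end{proof}

\begin{prop}\label{two}
Every element of $\varepsilon_*(\HH^2(A)^G)$ is integral over $T_0$.
\end{prop}

\begin{proof}
Let $\cO$ be the operad of those Hochschild cochains of $\Lambda$ that send each $Ag_1\ot\cdots\ot Ag_n$ into $Ag_1\cdots g_n$. Restriction to $A$ is a map of operads with multiplication from $\cO$ to the Hochschild cochains of $A$. Let $\mathcal T\subseteq\HH^{\ev}(A)$ be the subalgebra generated by the restrictions of even cocycles of $\cO$. Then $\varepsilon_*(\mathcal T)\subseteq T_0$. We show that any Hochschild $2$-cocycle $x$ with $G$-invariant class has class integral over $\mathcal T$.

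Let $\mathfrak g$ be the restricted Lie algebra of derivations of $A$, and let $U$ be its restricted enveloping algebra, on which $G$ acts by conjugation. Let $K$ be the algebra of functions $G\to U$ with pointwise product. It is the Hopf algebra dual to $U^*\# kG$, with coproduct
\[
\Delta(\kappa)(g,h)=\sum\kappa(gh)_{(1)}\ot{}^{g^{-1}}\bigl(\kappa(gh)_{(2)}\bigr).
\]
The formula $\kappa\cdot(ag)=\kappa(g)(a)\,g$ makes $\Lambda$ a $K$-module algebra. The spaces $\cO'(n)=K^{\ot n}$ form an operad with multiplication, namely the cobar complex computing $\coh^*(U^*\# kG,k)$. There is a map of operads with multiplication
\[
f:\cO'\to\cO,\qquad f(\kappa_1\ot\cdots\ot\kappa_n)(\lambda_1,\dots,\lambda_n)=(\kappa_1\cdot\lambda_1)\cdots(\kappa_n\cdot\lambda_n).
\]
Evaluation at $1\in G$ maps $\cO'$ to the cobar complex of $U$, compatibly with restriction from $\Lambda$ to $A$. We call this map restriction too.

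\claim{1}{$\coh^*(U^*\# kG,k)$ is finitely generated, and $\coh^*(U^*,k)$ is a finite module over it.}
Negron \cite{Negron} proved that if $D=k[\mathcal G]\# k\mathcal G$ is the Drinfeld double of a finite group scheme $\mathcal G$, then $\coh^*(D,k)$ is finitely generated and $\Ext^*_D(k,M)$ is finite over it for all finite dimensional $M$. Take $\mathcal G$ with group algebra $U\# kG$. Then $D$ is free over $k[\mathcal G]\# kG$. The latter has $U^*\# kG$ as the direct factor supporting the augmentation, corresponding to the identity component of $\mathcal G$. By Shapiro's Lemma, both $\coh^*(U^*\# kG,k)$ and $\coh^*(U^*,k)$ are finite over $\coh^*(D,k)$. This gives the claim.

\claim{2}{There are $x_0\in\cO(2)$ restricting to $x$, and a cocycle $y_0\in\cO'(3)$ restricting to $0$, with $dx_0=f(y_0)$.}
Give $A[s]/(s^2)$ the product $a*b=ab+s\,x(a,b)$. As the class of $x$ is invariant, each $g\in G$ lifts to a $k[s]$-linear automorphism $\tilde g$ of this algebra. Take $\tilde 1$ to be the identity. Then $\tilde g\tilde h=\widetilde{gh}\,(1+sD_{g,h})$ for some $D_{g,h}\in\mathfrak g$. Define $x_0$ by
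\[
(a*\tilde g(b))\,gh=(ag)(bh)+s\,x_0(ag,bh).
\]
The associator of this product gives, up to an overall sign,
\[
dx_0(ag,bh,cl)=(ag)(bh)(D_{g,h}(c)\,l).
\]
Thus $dx_0=f(y_0)$, where $y_0(g,h,l)=\pm1\ot1\ot D_{g,h}$. It restricts to zero because $D_{1,1}=0$.

It remains to see that $dy_0=0$. The functions $G^n\to U^{\ot n}$ with values in $\sum1\ot\cdots\ot\mathfrak g\ot\cdots\ot1$ form a subcomplex containing $y_0$. The map $f$ is injective on this subcomplex, as one sees by taking all arguments but one in $G$. Since $f(dy_0)=d^2x_0=0$, Claim~2 follows.

\medskip
Put $x_{i+1}=\omega(x_i)$ and $y_{i+1}=\sigma(y_i)$. By Lemma~\ref{kudo}, $dx_i=f(y_i)$, the cochain $x_i$ restricts to $x^{p^i}$, and $y_i$ restricts to $0$. By Claim~1 the cohomology of $\cO'$ is Noetherian over $\coh^{\ev}(U^*\# kG,k)$. So for some $n$ there are even cocycles $a_i$ and a cochain $w$ in $\cO'$ with
\[
y_n=\sum_{i<n}a_iy_i+dw .
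\]
It follows that
\[
x_n-\sum_{i<n}f(a_i)x_i-f(w)
\]
is a cocycle of $\cO$. The restriction of $w$ is a cocycle, since all the $y_i$ restrict to zero. By Claim~1 its class is integral over the image of $\coh^{\ev}(U^*\# kG,k)$. Hence the restriction of $f(w)$ represents a class $\theta\in\HH^{\ev}(A)$ that is integral over $\mathcal T$. Restricting the displayed cocycle gives
\[
[x]^{p^n}-\sum_{i<n}t_i[x]^{p^i}-\theta\in\mathcal T,\qquad t_i\in\mathcal T .
\]
So $[x]$ is integral over $\mathcal T$.
\end{proof}

\section{Examples: Hopf algebras in positive characteristic}\label{sec:hopf}

In the next two corollaries, no information about $T$ is needed.

\begin{cor}\label{slope}
Let $A$ be $\mathbb Z$-graded. Assume that $\coh^*(A,k)$ is a finite module over the subalgebra generated by finitely many central classes $\xi_i\in\coh^{n_i,j_i}(A,k)$, with $n_i>0$ even and $n_i=\lambda j_i$ for a single constant $\lambda$. Then $\coh^*(A\# kG,k)$ is Noetherian for every finite group $G$ acting by graded automorphisms.
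\end{cor}

\begin{proof}
After the grading is multiplied by $\lambda$, every $\xi_i$ is extremal.
\end{proof}

Now let $A$ be a Hopf algebra in the category of Yetter--Drinfeld modules over $G$, so that $A\# kG$ is a Hopf algebra. This includes an ordinary Hopf algebra with $G$ acting by Hopf automorphisms, the $G$-grading being trivial. Let $\coh^2(A,k)_1$ be the space of classes of trivial $G$-degree.

\begin{cor}\label{boson}
If $\coh^*(A,k)$ is a finite module over the subalgebra generated by $\coh^2(A,k)_1^G$ and finitely many extremal classes, then $\coh^*(A\# kG,k)$ is finitely generated.
\end{cor}

\begin{proof}
A class in $\coh^2(A,k)_1$ corresponds to a square zero extension $\widetilde A\to A$ of $G$-graded algebras, with kernel $k$ in trivial degree. The braided tensor product $A\,\underline\ot\,\widetilde A$ is defined, since it uses only the action on the first factor and the grading on the second. Pull back $A\,\underline\ot\,\widetilde A\to A\,\underline\ot\,A$ along the coproduct. The result is a square zero extension of $A$ by the bimodule $A$. This defines a map $\coh^2(A,k)_1\to\HH^2(A)$. It is a section of $\varepsilon_*$ by the counit axiom, and it is $G$-equivariant by transport of structure. So Theorem~\ref{main} applies, and a connected graded Noetherian algebra is finitely generated.
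\end{proof}

\begin{example}
Let $p>2$, and let $A=k\langle a,b\rangle/(a^p,b^p,ba-ab-\frac12a^2)$ be the Nichols algebra over the group of order $p$ studied in \cite{NW}. It is shown there that $\coh^*(A,k)$ is finite over two classes in $\coh^{2,p}(A,k)$. They have trivial $G$-degree, so by the last proof they come from $\HH^2(A)$ and are central. Corollary~\ref{slope} recovers the finite generation result of \cite{NW}. No cocycles on $A\# kG$ are needed; constructing them was the subject of the correction to \cite{NW} (see also \cite{NWW19}).
\end{example}

\begin{example}
Let $p>2$. The restricted super Jordan plane \cite{CLW,AAH} is not among the examples of \cite{NW} or \cite{AJ}. It is the Nichols algebra $A=Q/(c^p,b^{2p})$, where
\[
Q=k\langle a,b\rangle/(a^2,\ bc-cb-ac),\qquad c=ab+ba .
\]
The group $G=\langle g\rangle$ has order $2p$, with ${}^ga=-a$ and ${}^gb=a-b$. We show that $\coh^*(A\# kG,k)$ is finitely generated.

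By the Diamond Lemma, $Q$ has basis $a^ic^jb^l$ with $i\leq1$. We have
\[
ac=ca,\quad bc^n=c^nb+nac^n,\quad b^2a=a(b^2+c),\quad b^2c=c(b^2+c).
\]
So $c^p$ is central. Also $[b^{2p},c]=p!\,c^{p+1}=0$, whence $(b^2+c)^p=b^{2p}$ and $b^{2p}$ is central. Thus $Q$ is free over its central subalgebra $k[c^p,b^{2p}]$.

Grade by $\deg a=\deg b=1$, and let $\eta\in\coh^1$ be dual to $a$. Filter $Q$ by giving $a,c,b$ weights $1,1,2$. Then $\gr Q$ is a skew polynomial ring modulo $a^2$, whose cohomology is finite over $k[\eta^2]$. By the May spectral sequence, so is $\coh^*(Q,k)$. Factoring out a central regular element gives a Hochschild class of degree two, whose image generates the kernel of inflation. Applying this twice, we find that $\coh^*(A,k)$ is finite over $k[\eta^2,\xi_1,\xi_2]$, with $\xi_i\in\coh^{2,2p}(A,k)$ central.

After the grading is divided by $p$, the $\xi_i$ are extremal. In the original grading, $\eta^2$ lies in $\coh^{2,2}(A,k)$, which is dual to the invariant relation $a^2$. Since $\coh^{1,2}(A,k)=\coh^{0,2}(A,k)=0$, we have $\eta^2\in T$. Theorem~\ref{main} now applies.
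\end{example}

\section{Examples: Failure of finite generation}

We now show that condition (i) of Theorem~\ref{main} does not follow from finiteness properties of $A$ alone.

\begin{thm}\label{counter}
Let $G$ be a finite group of order divisible by $p$. There is a finite dimensional augmented algebra $A$ with an action of $G$ such that:
\begin{enumerate}
\item[(i)] $\coh^*(A,k)$ is commutative and finitely generated, and $\Ext^*_A(M,k)$ and $\Ext^*_A(k,M)$ are finite over it for all $A$-modules $M$;
\item[(ii)] $A$ satisfies {\rm (Fg)};
\item[(iii)] $\coh^*(A\# kG,k)$ is not finitely generated, and is neither left nor right Noetherian. In particular, $A\# kG$ does not satisfy {\rm (Fg)}.
\end{enumerate}
\end{thm}

The idea is to make cohomology detect the polynomials $h$ for which $h(x,t)=h(y,t)$ on the surface $(x-y)^d=t^{d-1}y$. At $t=0$ this surface is a thickened diagonal, and all large $p$-powers of $x$ qualify. At $t=1$ only constants do. (For related pathologies of invariants of finite correspondences, see \cite{Kollar}.) We realize the surface by a bimodule, using Carlson's construction of modules with prescribed support \cite{Carlson}.

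\begin{proof}
Let $P$ be cyclic of order $p$, let $B=kP$ with augmentation ideal $B^+$, and let $0\neq x\in\coh^2(P,k)$. Set $\Gamma=P\times P\times G$, with projections $\pi_1,\pi_2:\Gamma\to P\times G$. We write $x$ for $\pi_1^*x$, and $y$ for $\pi_2^*x$. A $k\Gamma$-module is a $B$-bimodule with a commuting action of $G$. We let $G$ act trivially on the bimodules $B$ and $B^+$.

Choose a subgroup $Z\leq G$ of order $p$ and $0\neq t\in\coh^2(Z,k)$. Since $\coh^*(Z,k)$ is finite over $\coh^*(G,k)$, some $\tau\in\coh^{2m}(G,k)$ with $m>0$ restricts to $t^m$. Replacing $\tau$ by a power, we assume that $p\mid m$. Then $d=m+1$ is not a power of $p$. Let $q$ be the least power of $p$ greater than $d$, and put
\[
F=(x-y)^d-\tau y\in\coh^{2d}(\Gamma,k).
\]
Choose a finite dimensional $k\Gamma$-module $L$ and a homomorphism $\rho:L\to k$ that fit into a triangle
\[
L\xrightarrow{\ \rho\ }k\xrightarrow{\ F\ }k[2d]
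\]
of the stable module category. The restriction of $F$ to either factor $P$ is invertible in Tate cohomology, so $L$ is free over each of these factors. The same is then true of $N=L\ot B^+$, with the diagonal action of $\Gamma$. Let $\phi=\rho\ot1:N\to B^+\subset B$.

Define
\[
A=Be_1\oplus Be_2\oplus B\alpha\oplus N\oplus\alpha N .
\]
Here $e_1,e_2$ are orthogonal idempotents with sum $1$, we have $\alpha=e_2\alpha e_1$ and $N=e_1Ne_2$, the elements $e_1,e_2,\alpha$ commute with $B$, and
\[
n\alpha=\phi(n)e_1\qquad(n\in N).
\]
The product is associative because $\phi$ is a bimodule map. The group $G$ acts on $A$ through its action on $N$. As $\phi(N)\subseteq B^+$, the ideal $J=B^+e_1+B^+e_2+B\alpha+N+\alpha N$ is nilpotent with quotient $k\times k$. So there are two simple modules, both of dimension one. The one at $e_1$ defines the augmentation and is denoted $k$. We call the other $S$.

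In the first three claims we treat $A$ and $A\# kG$ together. Let $G'$ be $1$ or $G$, and put $\Lambda'=A\# kG'$ and $\Gamma'=P\times P\times G'$. Unlabeled Ext groups are over $\Lambda'$. For a $k[P\times G']$-module $X$, write $NX=N\ot_BX$, with $G'$ acting diagonally, and let $\phi_X:NX\to X$ be induced by $\phi$. A $\Lambda'$-module is a pair $(U,V)$ of $k[P\times G']$-modules with homomorphisms
\[
\alpha:U\to V,\qquad\beta:NV\to U,\qquad\text{such that }\beta\circ N\alpha=\phi_U .
\]
The functors sending $(U,V)$ to $U$ and to $V$ have left adjoints
\[
\Phi_1X=(X,X),\qquad\Phi_2X=(NX,\,X\oplus NX).
\]
For $\Phi_1$ the structure maps are $1$ and $\phi_X$. For $\Phi_2$ they are the inclusion and $(1,\phi_{NX})$. These functors are exact, so the adjunctions extend to Ext. With $\iota X=(0,X)$, there are exact sequences
\begin{gather}
0\to\Phi_1NX\to\Phi_2X\to\iota X\to0,\label{ses1}\\
0\to S\xrightarrow{\ j\ }\Phi_1k\xrightarrow{\ \nu\ }k\to0,\label{ses2}
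\end{gather}
where $S=\iota k$ and \eqref{ses1} is natural in $X$. Let $\eta\in\Ext^1(k,S)$ be the class of \eqref{ses2}. Let
\[
r:\coh^*(\Lambda',k)\to\coh^*(P\times G',k)\cong\Ext^*(\Phi_1k,k)
\]
be the ring map induced by $(U,V)\mapsto U$. It is also given by composition with $\nu$.

Suppose $C$ is a bounded complex of $k\Gamma'$-modules that are free over the second factor $P$. Then $C\ot_BX$ is the complex of coinvariants of $C\ot\pi_2^*X$ under that factor. Hence there is a natural isomorphism
\begin{equation}\label{adj}
\Ext^*_{P\times G'}(C\ot_BX,X')\cong\Ext^*_{\Gamma'}(C\ot\pi_2^*X,\pi_1^*X').
\end{equation}
For $X=X'=k$, a class $f\in\coh^*(P\times G',k)$ acts through $X'$ as multiplication by $\pi_1^*f$, and through $X$ as multiplication by $\pi_2^*f$.

\claim{1}{The ideal $\Ker r$ equals $\Ext^*(S,k)\eta$ and has square zero.}
The equality follows from \eqref{ses2}. We have $\Ext^*(\Phi_1X,S)=0=\Ext^*(\Phi_2X,k)$ for all $X$. So the two sequences and \eqref{adj} give
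\begin{equation}\label{exts}
\begin{gathered}
\iota:\coh^*(P\times G',k)\xrightarrow{\ \sim\ }\Ext^*(S,S),\qquad\Ext^*(k,S)=\Ext^*(S,S)\eta,\\
\Ext^*(S,k)\cong\Ext^{*-1}_{\Gamma'}(N,k).
\end{gathered}
\end{equation}
Let $\zeta\in\coh^n(\Lambda',k)$ and $f=r(\zeta)$. Then $\zeta\nu=\nu\,\Phi_1(f)$. Complete this square to a morphism from the triangle of \eqref{ses2} to its $n$th shift. Applying $(U,V)\mapsto V$ shows that the third component is $\iota(f)$. Therefore
\begin{equation}\label{eta}
\eta\zeta=\pm\,\iota(f)\eta ,
\end{equation}
with the plus sign if $n$ is even. In particular $\eta\cdot\Ker r=0$, which proves Claim~1.

\medskip
For later use, let $n$ be even and $b\in\Ext^*(S,k)$. By naturality of \eqref{ses1}, the last isomorphism in \eqref{exts} identifies
\begin{equation}\label{sides}
\zeta b\ \text{ with }\ \pi_1^*f\cdot b,\qquad\text{and}\qquad b\,\iota(f)\ \text{ with }\ \pi_2^*f\cdot b .
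\end{equation}
From now on let $C$ be the complex $[N\xrightarrow{\phi}B]$ in degrees $-1$ and $0$, and let $\psi:C\to k$ be induced by the augmentation of $B$.

\claim{2}{A class $f$ lies in $\ima r$ if and only if $(\pi_1^*f-\pi_2^*f)\psi=0$ in $\Ext^*_{\Gamma'}(C,k)$.}
Write $CX=[NX\to X]$, and let $\psi$ also denote the induced map $Ck\to k$. By \eqref{adj}, the condition says that $f\circ\psi=\psi\circ C(f)$ in the derived category.

Suppose $f=r(\zeta)$. Let $D(U,V)=[NV\xrightarrow{\beta}U]$. There are natural maps $U\to CU\to D(U,V)$, the second being $(N\alpha,1)$. The functors involved are exact, so these maps extend to the derived category. At the module $k$ their composite is the identity, so $D(\zeta)=f$. The second map is then $\psi$, and its naturality gives $f\circ\psi=\psi\circ C(f)$.

Conversely, suppose this equation holds. The adjoint of the identity of $X$ is a natural map $\Phi_2X\to\Phi_1X$, whose restriction to $\Phi_1NX$ is $\Phi_1(\phi_X)$. By \eqref{ses1} it yields a natural map in the derived category,
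\[
\theta:\iota X\cong[\Phi_1NX\to\Phi_2X]\longrightarrow\Phi_1CX .
\]
For $X=k$ we have $\Phi_1(\psi)\theta=j$. By \eqref{ses2}, the obstruction to lifting $f$ through $r$ is
\begin{align*}
\nu\,\Phi_1(f)\,j&=\nu\,\Phi_1(f\psi)\,\theta=\nu\,\Phi_1(\psi)\,\Phi_1C(f)\,\theta\\
&=\nu\,\Phi_1(\psi)\,\theta\,\iota(f)=\nu j\,\iota(f)=0 .
\end{align*}
This proves Claim~2.

\claim{3}{If $f\in\ima r$ has degree $n>2d$, then $F$ divides $\pi_1^*f-\pi_2^*f$ in $\coh^*(\Gamma',k)$.}
We work in the stable category of $k\Gamma'$, regarded as a quotient of the bounded derived category. The kernel of $\psi$ is $[N\to B^+]$, the cone of $\rho\ot1$, which is isomorphic to $B^+[2d]$. Comparison with the sequence $0\to B^+\to B\to k\to0$ shows that the map following $\psi$ in its triangle is, up to sign,
\[
k\longrightarrow B^+[1]\xrightarrow{\ F\ot1\ }B^+[2d+1].
\]
By Claim~2, the class $\pi_1^*f-\pi_2^*f$ factors through this map. So it is $F$ times a Tate cohomology class of degree $n-2d$. That degree is positive, and Claim~3 follows.

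\medskip
Let $I\subset\coh^*(A,k)$ be the kernel of $r$ for $G'=1$.

\claim{4}{We have $\coh^*(A,k)=k[\chi]\oplus I$ with $r(\chi)=x^q$. The ideal $I$ is infinite dimensional, and (i) holds.}
Take $G'=1$, so that $F$ becomes $F_0=(x-y)^d$. Let $\epsilon$ span $\coh^1(P,k)$ and put $\epsilon_i=\pi_i^*\epsilon$. For every $p$, the ring $\coh^*(P\times P,k)$ is free over $k[x,y]$ on $1,\epsilon_1,\epsilon_2,\epsilon_1\epsilon_2$. Put
\[
W^n=\Ext^n_{P\times P}(B^+,k),\qquad M^n=\Ext^n_{P\times P}(N,k).
\]
The bimodule $B$ is induced from the diagonal subgroup, and restriction to that subgroup is surjective. Hence $W^n$ is the kernel of $\coh^{n+1}(P\times P,k)\to\coh^{n+1}(P,k)$. It has dimension $n+1$, and $F_0$ acts injectively on $W^*$. The triangle $N\to B^+\to B^+[2d]$ now gives
\begin{equation}\label{M}
M^n=W^n/F_0W^{n-2d},\qquad\dim M^n=2d\qquad(n>2d).
\end{equation}
By \eqref{adj}, $M^*\cong\Ext^*_P(Nk,k)$. So $M^*$ is finite over $k[x]$, and $x$ acts injectively in positive degrees. Together with \eqref{M}, this shows that $F_0M^*=0$.

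The class $x-y$ annihilates $\Ext^*_{P\times P}(B,k)$. From the triangle $B\to C\to N[1]$ we conclude that $(x-y)^{d+1}\psi=0$. As $q>d$, Claim~2 gives a class $\chi$ with $r(\chi)=x^q$.

Next, $\ima r=k[x^q]$. Indeed, after multiplying a homogeneous element of $\ima r$ by a power of $x^q$, we may apply Claim~3 to it. Now $F_0$ divides no element $\epsilon_1x^i-\epsilon_2y^i$. For $i>0$ it divides $x^i-y^i$ only if the $p$-part of $i$ is at least $d$, that is, only if $q\mid i$. Hence $\coh^*(A,k)=k[\chi]\oplus I$.

Since $x^q-y^q$ annihilates $M^*$, formulas \eqref{exts}, \eqref{eta}, and \eqref{sides} show that
\[
z=\chi+\iota(x^q)
\]
is central in $\mathcal E=\Ext^*_A(k\oplus S,k\oplus S)$, and that $\mathcal E$ is finite over $k[z]$. As $I^2=0$, the ring $\coh^*(A,k)$ is commutative. The rest of (i) follows by induction on composition length. Finally, $I\cap\coh^n(A,k)$ is the cokernel of a map $\coh^{n-1}(P,k)\to M^{n-2}$. For large $n$ it has dimension at least $2d-1$. This proves Claim~4.

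\claim{5}{The algebra $A$ satisfies (Fg).}
Filter the coefficients of the Hochschild complex of $A$ by the powers of $J$. This filtration is finite, so the resulting multiplicative spectral sequence stops at a finite page. Its first page is $\HH^*(A,\gr A)$, where $A$ acts through $A/J$. Using reduced cochains relative to $ke_1\oplus ke_2$, we identify this page with the subalgebra
\[
\bigoplus_{i,j}e_i\mathcal Ee_j\ot e_i(\gr A)e_j\ \subseteq\ \mathcal E\ot\gr A .
\]
The element $\sum_ie_iz\ot e_i$ is central of even degree. So its $p^s$th power is a permanent cycle for large $s$, and some Hochschild class maps to $z^{p^s}\in\mathcal E$. Since $\mathcal E$ is finite over $k[z^{p^s}]$, Claim~5 follows.

\claim{6}{The image of restriction is $T=k\oplus I'$, where $I'$ is an infinite dimensional subspace of $I$.}
Every class in $W^*$ inflates to $\Gamma$, because $G$ acts trivially on $B^+$. By \eqref{M}, restriction $\Ext^n_\Gamma(N,k)\to M^n$ is surjective for $n>2d$. Claim~1 and \eqref{exts} then show that $T$ contains all elements of $I$ of large degree.

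Now let $\zeta\in\coh^n(\Lambda,k)$ with $n>0$, and suppose that $\res(\zeta)\notin I$. By Claim~4, $r(\zeta)$ restricts on $P$ to a nonzero multiple of a power of $x$. Replace $\zeta$ by $\zeta^{p^s}$ for large $s$. Then $n>2d$, and the restriction of $r(\zeta)$ to $P\times Z$ is a homogeneous polynomial $h(x,t)$ with $h(x,0)\neq0$. In particular, $h(x,1)$ is not constant. By Claim~3,
\[
(x-y)^d-t^{m}y\quad\text{divides}\quad h(x,t)-h(y,t)
\]
in $\coh^*(P\times P\times Z,k)$. That ring is free over $k[x,y,t]$ on a basis containing $1$, so the divisibility holds in $k[x,y,t]$. Substitute $t=1$, $x=u+u^d$, and $y=u^d$, where $u$ is an indeterminate. We obtain
\[
h(u+u^d,1)-h(0,1)=h(u^d,1)-h(0,1).
\]
If $h(x,1)-h(0,1)$ vanishes to order $e\geq1$ at $0$, then the two sides vanish to orders $e$ and $de$. As $d>1$, this is a contradiction, and Claim~6 is proved.

\medskip
Since $I^2=0$, every subspace of $I'$ is an ideal of $T$. Thus $T$ is not Noetherian on either side, and it is not finitely generated. It is a quotient of $\coh^*(A\# kG,k)$, and (iii) follows.
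\end{proof}

\begin{remarks}
(a) In these examples ${}^g\chi-\chi\in I$, so $\chi^p$ is $G$-invariant. The product of the $G$-translates of the Hochschild class in Claim~5 is invariant, and $\varepsilon_*$ maps it to a power of $\chi$. So Theorem~\ref{main} is false if $\HH^2(A)^G$ is replaced by $\HH^{\ev}(A)^G$.

(b) No power of $\chi$ is a permanent cycle, although $\chi^{p^{s+1}}$ survives to $E_{s+2}(k)$. Hence \eqref{LHS} does not stop at any finite page. The stopping hypothesis of \cite{NWW21} is therefore not automatic for skew group algebras.

(c) By \eqref{ses1} with $X=B$, the indecomposable module $Ae_2$ has a proper nonzero projective submodule. So $A$ is not self-injective, and it is not a Hopf algebra.
\end{remarks}

\begin{question}
Let $A$ be self-injective and satisfy (Fg). Must $A\# kG$ satisfy (Fg)? Is this so at least when $A$ is a Hopf algebra and $G$ acts by Hopf automorphisms?
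\end{question}

If $A$ is a Hopf algebra with finitely generated cohomology and $G$ acts by Hopf automorphisms, Theorem~\ref{cover} shows that $A\# kG$ is a quotient of a finite dimensional Hopf algebra with finitely generated cohomology. By Theorem~\ref{counter}, descending to that quotient will require more than (Fg) and commutativity of cohomology.

\end{document}
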